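# Can particle production carry the Universe to the Big Rip?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the backreaction of massless scalar fields on a phantom-dominated Universe, keeping the full nonlocal renormalised stress tensor. For every constant $w<-1$ there is an explicit window of negative curvature couplings in which the semiclassical Einstein equations have smooth solutions, with a Hadamard state, that end in a Big Rip. The produced quanta screen the phantom density but do not halt its growth. The window is sharp: no other non-conformal coupling admits a power-law Big Rip.

---

A fluid with pressure $w\rho$ and $w<-1$ is called phantom. Its density grows as the Universe expands. Classically, the scale factor, the Hubble rate and the density then diverge at a finite time $t_s$, which is the Big Rip [1].

Does particle production prevent this? Dimopoulos [2] argued that it does so generically. He modelled the quanta of light non-conformal fields by a thermal density proportional to $H^4$, and found a maximal density followed by de Sitter expansion. However, the true stress tensor of such fields is a nonlocal functional of the whole expansion history. To our knowledge, backreaction near a Big Rip has been solved only for conformally invariant fields, which produce no particles.¹ Here we treat the non-conformal problem with the exact stress tensor.

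We set $\hbar=c=1$ and $8\pi G=m_P^{-2}$, and take a flat, homogeneous and isotropic Universe. It contains a conserved fluid with $\rho>0$ and constant $w<-1$, and $N\ge1$ scalars obeying $(\Box-\xi R)\phi=0$ with $\xi\ne1/6$.² We also allow conformal fields in their vacuum and an $R^2$ term with any coefficient. Define

$$\xi_-=-\frac{3(w^2-1)}{16},\qquad \xi_+=-\frac{3(w^2-1)}{4(5-3w)},\tag{1}$$

so that $\xi_-<\xi_+<0$. We prove two statements.

**(A)** *If $\xi_-<\xi<\xi_+$, the semiclassical Einstein equations have a smooth solution on an interval $t_1<t<t_s$, with the scalars in a pure Gaussian Hadamard state of zero mean, such that as $t\to t_s$*

$$a\sim{\rm const}\,(t_s-t)^{-\sigma},\qquad H\sim\frac{\sigma}{t_s-t},\qquad \sigma=\frac{2(1-w-4\xi)}{3(w^2-1)+16\xi}>0 .\tag{2}$$

*Moreover $\rho\to\infty$, the total scalar density satisfies $\rho_\phi/\rho\to-1$, and $H^2/\langle\phi^2\rangle\to0$.*

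**(B)** *If a solution with a homogeneous isotropic Gaussian Hadamard state ends in a power-law Big Rip, then $\xi_-<\xi<\xi_+$ and the exponent is that of Eq. (2).*

The classes of rips and states in (B) are defined precisely before its proof.

We first write down the exact Friedmann equation. Let a prime denote the derivative with respect to conformal time $\eta<0$, and put

$$\kappa=1-6\xi,\quad U=\frac{a''}{a},\quad \tau=-\eta=e^{-T},\quad D=\frac{d}{dT},\quad h=D\ln a,\quad u=\tau^2U .$$

Then $Dh=u-h-h^2$. Suppose that $a$ is constant for $T\le-1$ and that the fields are in the Minkowski vacuum there. If $a$ is smooth, this state is Hadamard at all times [9]. The modes of $a\phi$ are $\chi_k/\sqrt{2k}$, where

$$\chi_k''+(k^2-\kappa U)\chi_k=0$$

and initially $\chi_k=e^{-ik\eta}$. With $P_k=|\chi_k|^2$, renormalisation gives [7, 10]

$$\Phi\equiv a^2\langle\phi^2\rangle=\frac1{4\pi^2}\int_0^\infty\Big[k(P_k-1)-\frac{\kappa U}{2k}1_{k>1}\Big]dk+\frac{\kappa U}{8\pi^2}\ln(\mu a),\tag{3}$$

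$$\langle T^\mu{}_\mu\rangle=-\frac\kappa2\Box\langle\phi^2\rangle+\frac{\kappa^2R^2}{1152\pi^2}+\frac{R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-R_{\mu\nu}R^{\mu\nu}}{2880\pi^2}+{\rm const}\,\Box R\tag{4}$$

for each field. Since $\kappa\ne0$, every $\Box R$ term can be absorbed in the arbitrary scale $\mu>0$. This includes the terms from the $R^2$ action and from the conformal fields.

With $\mathcal H=a'/a$, conservation says that $a^4$ times the energy density has derivative $-\mathcal Ha^4\langle T^\mu{}_\mu\rangle$. We integrate this using

$$-\mathcal Ha^4\,\Box(\Phi/a^2)=(\mathcal H\Phi'-\mathcal H^2\Phi)'-U\Phi' .$$

The Friedmann equation becomes

$$3m_P^2a^2h^2=\tau^2a^4\rho+\beta\tau^{-2}h^4+N\Big[\tau^2E-\frac\kappa2\big(hD\Phi-h^2\Phi\big)\Big],\tag{5}$$

$$DE=\frac\kappa2\tau^{-2}u\,D\Phi-\frac{\kappa^2}{32\pi^2}\tau^{-4}hu^2 .\tag{6}$$

Here $E=0$ initially, and $\beta$ is the total anomaly coefficient, whose value will not matter. The fluid obeys $a^4\rho\propto a^{2j}$ with $j=(1-3w)/2>2$. Where $h\neq0$, Eq. (5) and conservation imply all the Einstein equations.

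To control $\Phi$ we separate short and long wavelengths. Let $W(x)$ be smooth, equal to $1$ for $x\le1$ and to $0$ for $x\ge2$. Let $\psi$ be the digamma function, and put

$$\Lambda=\psi(D+2),\qquad L=T-\ln(\mu a).$$

The operator $\Lambda$ is causal and its symbol grows logarithmically. At a time lag $s>0$ its kernel is $-e^{-2s}/(1-e^{-s})$. We claim that, after a constant rescaling of $\mu$,

$$D\Phi=-\frac{\kappa e^{2T}}{8\pi^2}(D+2)\big[(\Lambda+L)u\big]+e^{2T}Z(u_T)+\frac1{4\pi^2}\int_0^\infty kW(k\tau)\,DP_k\,dk .\tag{7}$$

Here $u_T(s)=u(T-s)$ is the history of $u$. The functional $Z$ is entire on $L^2(\mathbb R_+,e^{-s}ds)$ and bounded on bounded sets. For complex $u$ we read $\bar\chi_k$ as $\chi_{-k}$.

To prove Eq. (7), insert a factor $e^{-\epsilon k}$ in the convergent integral (3), to be removed at the end. Write $\chi_k=e^{-ik\eta}m_k$ and $q(x)=\kappa U(\eta-x)$. Then

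$$m_k(\eta)=1+\int_0^\infty\frac{e^{2ikx}-1}{2ik}\,q(x)\,m_k(\eta-x)\,dx .$$

The $l$-th term of the resulting Born series satisfies

$$|m_k^{(l)}|,\ \ k^{-1}|m_k^{(l)\prime}|\ \le\ \frac{(\|q\|_{L^1}/k)^l}{l!}.\tag{8}$$

Multiplying out the first two orders gives $kP_k^{(1)}=\int\sin(2kx)\,q\,dx$ and

$$P_k^{(1)\prime}=2\int_0^\infty\cos(2kx)\,q\,dx,\qquad kP_k^{(2)\prime}=2\int_0^\infty\sin(2kx)\,q(x)\int_0^xq(x')\,dx'\,dx .\tag{9}$$

The first order, together with the subtraction in Eq. (3), contributes

$$\frac{\kappa}{8\pi^2}\int_0^\infty U'(\eta-x)\ln x\,dx$$

to $\Phi$, up to a multiple of $U$.³ For $U=\tau^{-z}$ the integral equals $[\ln\tau-\psi(z)+\psi(1)]U$. This gives the first term of Eq. (7). By scaling, the remaining terms have the stated form, with

$$4\pi^2Z=\int k(1-W)\big(P_k-P^{(1)}_k\big)'dk-\int kWP_k^{(1)\prime}dk$$

evaluated at $\tau=1$. There $q(x)=\kappa u_T(\ln(1+x))/(1+x)^2$, so $\|q\|_{L^1}+\|q\|_{L^2}\le C\|u_T\|$. The last integral is at most $C\|q\|_{L^1}$. We bound the first one order by order.

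- At second order, $|\int e^{-\epsilon k}(1-W)\sin(2kx)\,dk|\le C/x$ uniformly in $\epsilon$. Eq. (9) and Hardy's inequality then give the bound $C\|q\|_{L^2}^2$.
- For $l\le3$, the function $k^{l-1}m_k^{(l)\prime}$ is a finite sum of integrals of $q(x_1)\cdots q(x_l)$ against exponentials $e^{2ikX}$. In each, some $x_i$ occurs in $X$ with coefficient one. Plancherel's theorem in that variable bounds the $L^2(dk)$ norm by $C\|q\|_{L^2}\|q\|_{L^1}^{l-1}$. With Eq. (8), the third-order integrand is $k^{-1}$ times an $L^2$ function, so it is integrable over $k\ge1$.
- By Eq. (8), the orders $l\ge4$ sum to $O(k^{-2})$.

This proves Eq. (7), and we use it to define $\Phi$ when $u$ has only finite regularity. If $u\in H^i_{\rm loc}$, then $T\mapsto u_T$ is $C^i$, and hence so is $Z(u_T)$.

Next we estimate the long wavelengths. Write $f=O_s(F)$ when the $H^s$ norm of $f$ on $[T,T+1]$ is at most $CF(T)$. Let $H^s_\gamma=e^{-\gamma T}H^s(\mathbb R)$, with norm $\|\cdot\|_s$, where $\gamma>0$ is small. Suppose that $u=u_0+v$ for $T\ge0$, where $\|v\|_1$ is small and $\kappa u_0=b(b+1)$ with $b\ge1$. Solve

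$$Dy=\kappa u-y-y^2,\qquad y(0)=b .$$

The linearisation about $y=b$ decays at the rate $2b+1$, so $y-b=O_2(e^{-\gamma T})$. Then

$$Y=e^{bT}\hat Y,\qquad \ln\hat Y=-\int_T^\infty(y-b)\,dT$$

solves the $k=0$ mode equation. The ratio $f_k=\chi_k/Y$ obeys

$$D^2f_k+(1+2y)Df_k+k^2\tau^2f_k=0 .$$

Let $\tau_k=\min(1,2/k)$. At $\tau=\tau_k$ both $\chi_k$ and $D\chi_k$ are bounded uniformly in $k$. For $k\ge2$ this follows from Eq. (8), and for $k\le2$ from the mode equation on $-1\le T\le0$. Afterwards $k^2\tau^2\le4(\tau/\tau_k)^2$, and the friction $2b+1$ exceeds $2$. Integrating once gives

$$|Df_k|\le C(\tau/\tau_k)^2\big(\tau_k^b+\sup|f_k|\big),$$

with the supremum taken since $\tau_k$. Gronwall's inequality and the equation for $f_k$ now give a limit $c_k$, with $|c_k|\le C\tau_k^b$ and

$$|f_k-c_k|+\sum_{i=1}^3|D^if_k|\le C\tau_k^b(\tau/\tau_k)^2\qquad(\tau\le\tau_k).\tag{10}$$

For real $u$ and $k>0$ we have $c_k\ne0$. Indeed, the limit is a real linear functional on the solutions, and it is nonzero, as the data $f=1$, $Df=0$ at a late time show. It cannot vanish on both of the independent solutions ${\rm Re}\,\chi_k$ and ${\rm Im}\,\chi_k$.

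If $\lambda\equiv b-1>0$ and $\gamma<\min(1,\lambda)$, integrating Eq. (10) over $k$ gives

$$\frac1{4\pi^2}\int kW\,DP_k\,dk=r\,D(Y^2)+e^{2bT}O_2(e^{-2\gamma T}),\qquad r=\frac1{4\pi^2}\int_0^\infty k\,c_kc_{-k}\,dk .\tag{11}$$

The relative error is $O(\tau^2+\tau^{2\lambda})$, with an extra logarithm if $\lambda=1$. For real $u$ we have $r>0$. Thus the produced quanta accumulate into a term $rY^2$ in $\Phi$.

We can now see where the window comes from.⁴ Take $a\propto\tau^{-p}$, so that $u_0=p(p+1)$, and keep only $\Phi=rY^2$ and $E=rY'^2/2$. The square bracket in Eq. (5) is then $-rY^2c(h,y)$, where

$$c(h,y)=\kappa hy-\tfrac12\kappa h^2-\tfrac12y^2,\qquad c_0\equiv c(p,b)=\frac{b(b-p)(2b+1)}{2(p+1)} .\tag{12}$$

For $b>p$ this is a negative energy density. It can cancel the fluid if $b=jp-1$, that is, if

$$\kappa=\frac{j(jp-1)}{p+1},\qquad\text{equivalently}\qquad p=\frac{j+\kappa}{j^2-\kappa}.\tag{13}$$

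The accumulation requires $b>1$, and a Big Rip requires $p<1$. Now $\kappa$ increases with $p$, so $2/j<p<1$ corresponds to

$$\frac{j^2}{j+2}<\kappa<\frac{j(j-1)}2 .$$

This is exactly $\xi_-<\xi<\xi_+$, and $p/(1-p)$ is the exponent $\sigma$ of Eq. (2).

To prove (A) we must turn this balance into an exact solution. The difficulty is that the omitted terms, although small, contain the highest derivatives.

Fix $p$ and $b$ by Eq. (13). Let $\zeta(T)$ be a smooth nondecreasing function, equal to $0$ for $T\le-1$ and to $1$ for $T\ge0$. Given a small, possibly complex, $v\in H^1_\gamma$, set $u=\zeta\,(u_0+v)$. Solve for $h$ with $h=0$ for $T\le-1$. When $v=0$, $h$ is nonnegative and tends to $p$ at the rate $2p+1$. So in general $h-p=O_2(e^{-\gamma T})$. Normalise the scale factor and the fluid by

$$\mu a=e^{pT}\hat a,\qquad \ln\hat a=-\int_T^\infty(h-p)\,dT,\qquad \tau^2a^4\rho=Nrc_0\,e^{2bT}\hat a^{2j}.\tag{14}$$

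The last equation merely chooses the integration constant of the fluid, and gives $\rho>0$ for real $v$. Note that $L=(1-p)T-\ln\hat a$.

The number $r$ is a bounded holomorphic function of small $v$. Hence $r/r_0=1+O(\|v\|_1)$, where $r_0>0$ is its value at $v=0$.

Let $\mathcal F[v]$ be the left side of Eq. (5) minus the right side, divided by $Nr_0he^{2bT}$. The leading terms contribute $(r/r_0)\,\mathcal C$ to it, where

$$\mathcal C=h^{-1}\big[\hat Y^2c(h,y)-c_0\hat a^{2j}\big].$$

Up to errors $O_2(e^{-2\gamma T})$, we have

$$h-p=(D+2p+1)^{-1}v,\qquad y-b=\kappa(D+2b+1)^{-1}v .$$

Also, on $H^s_\gamma$ the multiplier $D^{-1}$ acts as $-\int_T^\infty$. Therefore $\mathcal C=K(D)v+O_2(e^{-2\gamma T})$, with

$$K(z)=\frac1p\left[\frac{\kappa(\kappa p-b+2c_0/z)}{z+2b+1}+\frac{\kappa(b-p)-2jc_0/z}{z+2p+1}\right]=\frac{\kappa(\kappa-1)}{z}+O(z^{-2}).\tag{15}$$

We fix $0<\gamma<\frac14\min(1,\lambda)$ so that the rational function $K$ has no zero on the line ${\rm Re}\,z=-\gamma$.

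The strength of the highest derivative is

$$\theta^2=\frac{\kappa^2e^{-2\lambda T}}{16\pi^2r_0}.$$

Take a large time $T_1$. Let $\vartheta>0$ be smooth and nonincreasing, equal to $\theta$ for $T\ge T_1-1$ and constant for $T\le T_1-2$, with $|D^i\vartheta|\le C_i\vartheta$. Let $\ell=(1-p)T\zeta(T-1)\ge0$. Then $\varepsilon\equiv\sup\vartheta(1+\ell)$ tends to zero as $T_1\to\infty$. All constants below are independent of $T_1$. Define

$$\mathcal Lv=K(D)v-\vartheta^2(\Lambda+\ell)(D+2)v,\qquad \|v\|_{\mathcal X}=\|v\|_1+\|\vartheta v\|_2 .\tag{16}$$

On a small ball of $\mathcal X$ we have $u=O_1(1)$ and $u=O_2(1/\vartheta)$. By interpolation $u=O_{3/2}(\vartheta^{-1/2})$. Since $\Lambda$ loses less than half a derivative and has a decaying causal kernel,

$$(\Lambda+L)u=O_1(\Omega),\qquad \Omega\equiv(1+|T|)\,\vartheta^{-1/2}.$$

Also $Z(u_T)=O_1(1)$. Eqs. (7) and (11) give

$$D\Phi=rD(Y^2)+e^{2bT}O_2(e^{-2\gamma T})-\frac{\kappa e^{2T}}{8\pi^2}\big[(\Lambda+L)Du+O_1(\Omega)\big].$$

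Integrate this and Eq. (6), using $(Y'^2)'=\kappa U(Y^2)'$. The result is

$$\Phi-rY^2,\quad \tau^2E-\tfrac r2y^2Y^2\ =\ e^{2bT}O_2(e^{-2\gamma T})+e^{2T}O_1(\Omega).\tag{17}$$

The Einstein term contributes $O_2(e^{-2(b-p)T})$ to $\mathcal F$, and the anomaly contributes $O_2(\theta^2)$. Hence

$$\mathcal F=\frac r{r_0}\,\mathcal C-\theta^2(\Lambda+L)Du+O_2(e^{-2\gamma T})+\theta^2O_1(\Omega).$$

For $T\ge T_1-1$ we have

$$(\Lambda+L)Du=(\Lambda+\ell)(D+2)v-(\ln\hat a)Dv+O_1(\Omega).$$

In that range, also $\theta\Omega\le Ce^{-2\gamma T}$ and $\theta(\ln\hat a)Dv=O_1(e^{-2\gamma T})$. We conclude that, for $T\ge T_1-1$,

$$\mathcal F[v]-\mathcal Lv=\Big(\frac r{r_0}-1\Big)K(D)v+O_2(e^{-2\gamma T})+\vartheta\,O_1(e^{-2\gamma T}).\tag{18}$$

We now show that, for large $T_1$, the operator $\mathcal L$ has a right inverse from $\mathcal Y=H^2_\gamma+\vartheta H^1_\gamma$ to $\mathcal X$, bounded uniformly in $T_1$. Put $J=D+2$ and $f=J^2v$. Then $\|v\|_{\mathcal X}$ is equivalent to

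$$\|f\|_*=\|f\|_{-1}+\|\vartheta f\|_0,$$

and $J$ maps $\mathcal Y$ boundedly into $H^1_\gamma+\vartheta H^0_\gamma$. A direct computation gives $-J\mathcal LJ^{-2}=M+Q+\vartheta B$, with

$$M=-KJ^{-1},\qquad Q=\vartheta(\Lambda+\ell)\vartheta,\qquad B=[\vartheta,\Lambda]+\big\{2(D\vartheta)(\Lambda+\ell)+\vartheta\,(D\ell)\big\}J^{-1}.$$

The commutator has order $-1$, and its norm from $H^{-1}_\gamma$ to $H^0_\gamma$ is $O(\varepsilon)$. The function $\vartheta J^{-1}f$ is $O(\varepsilon\|f\|_*)$ in $H^0_\gamma$ and $O(\|f\|_*)$ in $H^1_\gamma$. By interpolation $\|\Lambda\vartheta J^{-1}f\|_0\le C\varepsilon^{1/2}\|f\|_*$. Hence

$$\|Bf\|_0\le C\varepsilon^{1/2}\|f\|_*.\tag{19}$$

On the line $z=-\gamma+i\omega$ we have ${\rm Re}\,\Lambda\ge\psi(2-\gamma)>0$ and $|\Lambda|\le C\,{\rm Re}\,\Lambda$. By Eq. (15), $M\sim\kappa(\kappa-1)/\omega^2$ at large $|\omega|$. This has the same sign as $Q$, because $\kappa>1$.

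We can therefore write $M=M_0+M_1$, where $M_1$ has compact support in $\omega$, and both ${\rm Re}\,M_0$ and $|M_0|$ are comparable to $(1+\omega^2)^{-1}$. The form of $M_0+Q$ is bounded and coercive for the squared norm

$$\|f\|_{-1}^2+{\rm Re}\langle\vartheta f,(\Lambda+\ell)\vartheta f\rangle .$$

The Lax–Milgram theorem solves $(M_0+Q)f_1=g$ for every $g\in H^1_\gamma+\vartheta H^0_\gamma$, with $\|f_1\|_*\le C\|g\|$.

Since $M$ has no zeros on the line, $f_2=(M_1/M)f_1$ satisfies $\|f_2\|_1\le C\|g\|$. For $f=f_1-f_2$ we obtain

$$(M+Q+\vartheta B)f=g+\vartheta\big[Bf-(\Lambda+\ell)\vartheta f_2\big].$$

By Eq. (19), the square bracket is $O(\varepsilon^{1/2}\|g\|)$ in $H^0_\gamma$. A Neumann series removes it and gives the required right inverse $\mathcal L^{-1}$. Choosing $M_1$ to be a real operator, $\mathcal L^{-1}$ commutes with complex conjugation.

With $\zeta_1=\zeta(T-T_1)$, consider the map

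$$v\ \longmapsto\ -\mathcal L^{-1}\big[\zeta_1(\mathcal F[v]-\mathcal Lv)\big]\tag{20}$$

on the complex ball $\|v\|_{\mathcal X}<\delta$. It is holomorphic, because it is bounded and built from solutions of differential equations and from convergent integrals that depend holomorphically on $v$. By Eq. (18), its values have norm at most $C(\delta^2+e^{-\gamma T_1})$. This is below $\delta/2$ if we first take $\delta$ small and then $T_1$ large.

A holomorphic map of a ball into a smaller concentric ball has a unique fixed point, by the Earle–Hamilton theorem [14]. By uniqueness the fixed point $v$ is real. It satisfies

$$(1-\zeta_1)\mathcal Lv+\zeta_1\mathcal F[v]=0,\tag{21}$$

so Eq. (5) holds for $T\ge T_1$.

It remains to show that $v$ is smooth on the whole line, so that the state is Hadamard. Suppose $v\in H^i_{\rm loc}$, which we know for $i=2$. After division by $\vartheta^2$, Eq. (21) takes the form

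$$(\Lambda+n)Dv=G,\qquad n=\ell-\zeta_1\ln\hat a\in H^{i+2}_{\rm loc}.$$

The terms of $G$ involving $\Lambda v$, $\Lambda u$, $\Phi$ and $E$ lose at most half a derivative relative to $v$. All other terms are in $H^i_{\rm loc}$, including $Z(u_T)$. So $G\in H^{i-1/2}_{\rm loc}$.

Multiply by a cutoff function, whose commutator with $\Lambda$ has order $-1$. We may then take $n$ to have compact support. Since $|\Lambda|\to\infty$, a smoothing modification of $\Lambda$ makes $|\Lambda|$ as large as we like at every frequency. Then $\Lambda+n$ is invertible by a Neumann series, both on $H^0_\gamma$ and on $H^s_\gamma$ for $s\le i$. It follows that $Dv\in H^{i-1/2}_{\rm loc}$.

Now $G\in H^i_{\rm loc}$, and the same argument gives $v\in H^{i+1}_{\rm loc}$. By induction $v$ is smooth.

Finally, $a\sim\tau^{-p}/\mu$ and $h\to p<1$. The remaining proper time is finite and asymptotic to $\tau^{1-p}/[\mu(1-p)]$, which gives Eq. (2). By Eq. (17), $H^2/\langle\phi^2\rangle$ decays as $\tau^{2\lambda}$. The Einstein, anomaly and $R^2$ terms are negligible compared with the fluid, so $\rho_\phi/\rho\to-1$. This proves (A).

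We turn to (B). By a *power-law Big Rip* we mean an expansion for which, for some $0<p<1$ and $\gamma>0$, the function $\ln a-pT-{\rm const}$ belongs to $H^3_\gamma$ at late times. This includes every expansion

$$a=C(t_s-t)^{-\sigma}\big[1+O((t_s-t)^\epsilon)\big],\qquad\sigma,\epsilon>0,$$

whose error estimate can be differentiated three times. It also includes the solutions in (A).

Rescale the coordinates so that $u-u_0$ is small for $T\ge0$, and continue $a$ smoothly to a constant for $T\le-1$. The states allowed are the usual ones, given by normalised modes $\tilde\chi_k$ and occupation numbers $n_k\ge0$. At $T=0$, the products $(1+2n_k)|\tilde\chi_k|^2$, $(1+2n_k){\rm Re}(\tilde\chi_k\bar{\tilde\chi}_k')$ and $(1+2n_k)|\tilde\chi_k'|^2$ must differ from their vacuum values by functions integrable against $k(1+k)^i$ for every $i$. Such a change of state adds a rapidly convergent mode integral to $\Phi$ and changes the initial value of $E$.

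The remainders below are measured in $H^{-1}$ on unit intervals of $T$. This norm is compatible with multiplication by $u$ and $h$. Since $L=(1-p)T+O(1)$, the first two terms of Eq. (7) equal

$$e^{2T}\Big[-\frac{\kappa u_0(1-p)}{4\pi^2}\,T+O(1)\Big].\tag{22}$$

Suppose first that $\kappa u_0>2$, so that $b>1$. Eq. (10) applies to every solution of the mode equation, with bounds polynomial in $k$. By dominated convergence,

$$D\Phi=rD(Y^2)+o(e^{2bT}),\qquad r=\frac1{4\pi^2}\int k(1+2n_k)|\tilde c_k|^2dk>0 .$$

Eq. (5) reduces to $\tau^2a^4\rho=e^{2bT}[Nrc_0+o(1)]$, with $c_0>0$ by Eq. (12). This forces $b=jp-1$. Eq. (13) and $2/j<p<1$ then give the window and the exponent.

Suppose next that $\kappa u_0<2$. Both roots of $z(z+1)=\kappa u_0$ have real part below some $b'\in(0,1)$. By Gronwall's inequality, the modes grow at most as $(\tau_k/\tau)^{b'}$ after $\tau_k$. The long wavelengths and the change of state then contribute only $O(e^{2T})$ to $D\Phi$. Thus

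$$e^{-2T}D\Phi=2AT+o(T),\tag{23}$$

with $A=-\kappa u_0(1-p)/8\pi^2\neq0$.

In the remaining case $\kappa u_0=2$ we have $b=1$. In the variable $x=k\tau$, the potential tends to $2/x^2$ as $k\to\infty$, in $L^1(x>x_0)$ for every $x_0>0$. So $\chi_k\to(1+i/x)e^{ix}$. Taking $x$ small and using Eq. (10), we find $k|c_k|\to1$. The long wavelengths therefore add $e^{2T}[T/2\pi^2+o(T)]$ to Eq. (22), while the change of state adds $O(e^{2T})$. Eq. (23) holds again, now with $A=p/4\pi^2\neq0$.

In both of these cases, integration gives $\tau^2\Phi=AT+o(T)$ and $\tau^4E=\frac14\kappa u_0AT+o(T)$. Multiply Eq. (5) by $\tau^2$. The Einstein term tends to zero and the anomaly stays bounded, so⁵

$$\tau^4a^4\rho=\tfrac34N\kappa\,p(1-p)\,AT+o(T).\tag{24}$$

The left side is asymptotic to a positive multiple of $e^{(2jp-4)T}$. Whatever the value of $p$, this cannot match a nonzero multiple of $T$. The contradiction proves (B).

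It is now clear why the $H^4$ estimate fails in the window. The energy of the scalars is dominated by long-wavelength quanta produced at earlier times. It is negative, and its magnitude exceeds $H^4$ by a growing power of $1/\tau$. The same quanta raise the squared effective Planck mass $m_P^2+N|\xi|\langle\phi^2\rangle$, and $H^2$ tends to zero in those units although $H$ diverges.

The proof of (A) also works at $p=1$, that is, at $\xi=\xi_-$. There it gives a solution in which $H$ tends to a constant. Even in this de Sitter limit the phantom density has no maximum.

The results have definite limits. The era $T<T_1$ only prepares the state, and we have not joined the solution to the present Universe. We claim no stability: the semiclassical equations have runaway modes [15], and the inverse $\mathcal L^{-1}$ selects a solution in which they are not excited. Statement (B) does not exclude rips that are not of power-law form. Throughout, gravity itself is not quantised.

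In summary, particle production does not make the Big Rip unreachable in general. For every $w<-1$ and every non-conformal coupling, a power-law Big Rip is a solution of the exact semiclassical equations if and only if $\xi_-<\xi<\xi_+$. For $w=-1.1$, for example, this is approximately $-0.039<\xi<-0.019$. Neither the window nor the exponent depends on the number of fields, the conformal anomaly or the coefficient of $R^2$.

**Notes**

¹ See Refs. [3, 4]. Carlson et al. [4] showed that, with conformal fields, a Big Rip survives for a positive effective $R^2$ coefficient and is replaced by a turnaround for a negative one. Non-conformal fields on a prescribed Big Rip background were studied by Bates and Anderson [5]. Koivisto and Prokopec [6] found, also on prescribed backgrounds, that the backreaction grows for negative $\xi$. Existence theorems for general $\xi$ appear in Refs. [7, 8]. They do not construct solutions reaching a rip.

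² The quantum stress tensor is conserved by itself. A fluid with no direct coupling to the fields therefore has no sink in its continuity equation, in contrast to the model of Ref. [2].

³ This logarithmic operator goes back to Horowitz [15]. Meda, Pinamonti and Siemssen [7] isolated it as the leading term of the cosmological equation and inverted it for short times.

⁴ Screening by a growing scalar with $\xi<0$ is the mechanism that Dolgov [11] and Ford [12] proposed for the cosmological constant. The leading balance here is a power-law Brans–Dicke cosmology of the type found by Nariai [13]. What is added is the proof that it extends to an exact quantum solution, and the determination of the couplings for which it does.

⁵ As a check, for $\xi=0$ and $p=-2/(1+3w)$ the same computation gives the leading density $(w+1)R^2\ln R/[256\pi^2(3w-1)]$ per field. This agrees with the Bunch–Davies result in Eq. (3.13) of Ref. [5].
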